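\documentclass[conference, compsoc]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage[ruled, linesnumbered, vlined]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\val{\textsc{val}}
\def\stamp{\textsc{stamp}}
\def\bid{\textit{bid}}
\def\echo{\textit{echo}}
\def\initialize{\textit{initialize}}
\def\compute{\textit{compute}}

\begin{document}

\title{A Short Proof that Consensus is Solvable in\\ Unknown and Anonymous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Delporte-Gallet, Fauconnier and Tielmann: an unknown number of anonymous processes can solve consensus, despite any number of crashes, if every round has a timely source and this source is eventually fixed. We replace their election among process histories by one timestamp per process. Termination then follows because, once the source is fixed, each other process can prevent agreement at most once.
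\end{abstract}

\section{Introduction}

Consensus algorithms usually rely on the size of the system to form quorums and on process IDs to name a leader. Delporte-Gallet, Fauconnier and Tielmann \cite{DFT} showed that a weak timing assumption makes both unnecessary, however many processes crash. In their eventually stable source (ESS) environment, every round has a process, the source, whose message reaches everybody on time, and from some unknown round on one process keeps this role. All other messages may be late, and nobody is told who the source is. Their main result \cite[Theorem 2]{DFT} is that consensus can be implemented deterministically in ESS.

The difficult property is termination. In \cite{DFT}, a process is represented by the growing history of its proposals, and messages carry a counter for each known history. The analysis classifies the processes by how information flows between them in an infinite run. Five lemmas about these classes and counters then show that the processes with maximal counters eventually act like a single leader.

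We show that no leader has to emerge. Every process bids its value together with a timestamp, echoes the smallest bid it receives, and adopts the value of the smallest echo. If the source echoes the smallest bid in the system, everybody adopts the same value. If it does not, the owner of that bid sees from the source's echo that it was overlooked, and it moves its timestamp up to the current round. A stable source is never overlooked, so this process now stays behind the source for good. With $n$ processes, at most $n-1$ attempts can therefore fail once the source is stable. A standard vote after each attempt makes decisions safe.

We obtain the theorem in the same model and for the same specification as \cite{DFT}, and the proof uses no earlier result. The simplification comes from changing the algorithm; we do not reanalyze the one in \cite{DFT}. The same proof covers the eventually synchronous environment \cite[Theorem 1]{DFT}. It also yields two things that the original does not: a bound of $3n+4$ rounds after stabilization, and messages that consist of one value and one integer.

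\subsection{Related work}

The closest work is \cite{DFT}, which is surveyed in \cite{Tseng} and contains the only earlier proof of the theorem that we know. From it we take the model and the observation behind safety: what occurs in every message a process receives was also sent by the source. Anonymous consensus with several simultaneous leaders has since been studied by means of failure detectors \cite{BT,JAHT}.

Our ingredients have precedents. The vote is a form of commit-adopt \cite{BenOr,Gafni}, and alternating commit-adopt with attempts to reach a common value is a standard design \cite{Aspnes,LG}. Aguilera et al.~\cite{ADFT} elect a leader by penalizing untimely processes and minimizing pairs of a penalty and an ID, first locally and then over relayed choices. Our bids and echoes follow this pattern, but their algorithm needs IDs to address the penalties and to break ties. Processes that detect their own omissions appear in the work of Neiger and Toueg \cite{NT}. Charron-Bost and Moran \cite{CBM} use a maximum of minima, as our timestamp test does, to solve stabilizing consensus in anonymous networks, where outputs may be revised.

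What we add is the rule by which an anonymous process penalizes itself after comparing the echoes with its own bid, and the counting argument that this rule permits (Lemma~\ref{lem:count}).

\section{Model and Definitions}

We use the model of \cite{DFT}. There are finitely many processes $p_1,\dots,p_n$, which communicate by broadcast. They run the same deterministic code, and this code has access neither to $n$ nor to the indices. Any number of them may crash, and the others are \emph{correct}. As in \cite{DFT}, values are taken from a totally ordered set.

\subsection{Consensus}

Each process starts with an initial value and may decide once. We require:
\begin{description}[\IEEEsetlabelwidth{Termination:}]
 \item[Validity:] Only initial values are decided.
 \item[Termination:] No correct process stays undecided forever.
 \item[Agreement:] All decisions are equal, including those of processes that later crash.
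\end{description}

\subsection{Rounds}

Algorithms are written in the round-based framework GIRAF \cite{KS}, in the anonymous form given in \cite{DFT}. The function $\initialize()$ returns the round $1$ message of a process $p_i$. The round $k$ messages that $p_i$ receives, together with its own, are collected in a set $M_i[k]$, which records neither senders nor multiplicities. When the environment ends round $k$ at $p_i$, the process executes $\compute(k,M_i)$ in one step. This either halts the process or returns its round $k+1$ message. Rounds need not be synchronized in real time, and all our arguments refer only to round numbers.

We say that $p_i$ \emph{enters} round $k$ if it produces a round $k$ message $m_i^k$, and that it \emph{completes} round $k$ if it executes $\compute(k,M_i)$. In the latter case, $R_i^k$ is the content of $M_i[k]$ at that step. Thus
\begin{equation} \label{eq:received}
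 m_i^k \in R_i^k \subseteq \{\, m_j^k \mid p_j \textrm{ enters round } k \,\}.
\end{equation}
A correct process enters round $1$ and completes every round that it enters.

\subsection{Environments}

A process $p_s$ is a \emph{source} of round $k$ if it enters round $k$ and $m_s^k \in R_i^k$ for every $p_i$ that completes round $k$.\footnote{The definition of a timely link in \cite{DFT} mentions only correct receivers, but the proofs there (see Lemma 1 and Theorem 4) apply it to every process that completes the round, as we do. This reading is necessary. Otherwise a correct and a faulty process could each hear only itself for arbitrarily long, and under any algorithm each would decide its own initial value.} The environments are the following:
\begin{itemize}
 \item \emph{Moving source (MS):} every round has a source.
 \item \emph{Eventually stable source (ESS):} MS holds, and there are a round $K \ge 1$ and a process $p_s$ that is a source of all rounds $k \ge K$.
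 \item \emph{Eventually synchronous (ES):} MS holds, and from some round on all correct processes are sources.
\end{itemize}
The processes know neither $K$ nor $p_s$.

As in \cite{DFT}, a process halts when it decides, and afterwards it cannot be a source. We therefore impose the above conditions on round $k$ only if no process decides in a round smaller than $k$. This can only enlarge the set of runs that the algorithm has to handle.

\section{Implementing consensus in ESS}

Algorithm~\ref{alg:consensus} works in phases of three rounds. Phase $t \ge 1$ consists of rounds $3t-2$, $3t-1$ and $3t$, whose messages we call \emph{bids}, \emph{echoes} and \emph{votes}, respectively. The bids and echoes try to give all processes the same value, and the votes determine whether it is safe to decide.

\subsection{Implementation}

Every message is a pair $(a,v)$ of an integer and a value, and we say that it \emph{carries} $v$. Pairs are compared lexicographically, integer first.

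A process keeps a value $\val$ and a timestamp $\stamp$, and it bids $(\stamp,\val)$. It then echoes the smallest bid it has received. An echo larger than its own bid can only come from a process that missed this bid, and on seeing such an echo it sets $\stamp$ to the current round number. In any case, it votes for the value of the smallest echo and attaches the number of different values it saw in the echoes. Finally, it adopts the value of the smallest vote. It decides $v$ if $(1,v)$ is the only vote it has received.

\begin{algorithm}[htb]
{\small
\SetKwFor{On}{on}{do}{end}

\On{initialization}{
  $\val :=$ initial value; $\stamp := 0$\;
  \Return{$(\stamp,\val)$}\tcp*{bid}
}

\On{$\compute(k, M_i)$}{
  $R := M_i[k]$\;
  \uIf{$(k \bmod 3 = 1)$}{
    \Return{$\min R$}\tcp*{echo}
  }
  \uElseIf{$(k \bmod 3 = 2)$}{
    \If{$(\max R > (\stamp,\val))$\nllabel{l:test}}{
      $\stamp := k$\;
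    }
    $\val :=$ the value carried by $\min R$\;
    $d :=$ the number of distinct values carried in $R$\;
    \Return{$(d,\val)$}\tcp*{vote}
  }
  \Else{
    $\val :=$ the value carried by $\min R$\nllabel{l:adopt}\;
    \If{$(R = \{(1,\val)\})$\nllabel{l:decide}}{
      \textbf{decide} $\val$; \textbf{halt}\;
    }
    \Return{$(\stamp,\val)$}\tcp*{bid}
  }
}
}
\caption{Consensus in ESS, code of process $p_i$.}
\label{alg:consensus}
\end{algorithm}

\subsection{Analysis}

Within a given phase, $\bid_i$ and $\echo_i$ denote the bid and the echo of $p_i$. Note that in Line~\ref{l:test}, the pair $(\stamp,\val)$ still equals $\bid_i$. The first two lemmas provide safety, and the third provides liveness.

\begin{lemma} \label{lem:values}
Every value that is sent or decided in round $k$ or later is carried by some round $k$ message. If all bids of a phase carry $v$, then every process that completes this phase decides $v$.
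\begin{IEEEproof}
The value that $p_i$ sends or decides on completing a round is the one carried by the smallest message it received in that round. The first claim follows from (\ref{eq:received}) by induction. If all bids of a phase carry $v$, then so do all echoes. Hence all votes equal $(1,v)$, and the test in Line~\ref{l:decide} succeeds.
\end{IEEEproof}
\end{lemma}

\begin{lemma} \label{lem:decide}
In MS, let $t$ be the first phase in which some process decides, and let $v$ be its decision. Then every process that completes phase $t+1$ decides, and all decisions in the run equal $v$.
\begin{IEEEproof}
By the choice of $t$, every round of phase $t$ has a source. Let $w$ be the value echoed by a source of the echo round. Every process that votes has received this echo, so every vote with first component $1$ equals $(1,w)$.

The process that decides $v$ has received no vote other than $(1,v)$. Hence $v=w$, and a source of the vote round has voted $(1,v)$. So $(1,v)$ is the smallest vote of the phase, and every process that completes the phase receives it and sets $\val := v$ in Line~\ref{l:adopt}. Consequently, all decisions of phase $t$ equal $v$, and all bids of phase $t+1$ carry $v$. By Lemma~\ref{lem:values}, every process that completes phase $t+1$ decides $v$ and halts.
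\end{IEEEproof}
\end{lemma}

\begin{lemma} \label{lem:count}
If one process $p_s$ is a source of all rounds of $n$ consecutive phases, then in one of these phases all votes carry the same value.
\begin{IEEEproof}
We consider only these $n$ phases. Let $k$ be their first round, and call a bid \emph{early} if its timestamp is smaller than $k$. All bids of round $k$ are early.

In each phase, every process that echoes has received $\bid_s$, so no echo exceeds $\bid_s$. Hence the test in Line~\ref{l:test} always fails at $p_s$, and all bids of $p_s$ are early.

Now take a phase in which two votes carry different values, and let $p_i$ be a process whose bid is the smallest of this phase. Every echo equals some bid and is therefore at least $\bid_i$. If $\echo_s$ were equal to $\bid_i$, it would be the smallest echo received by every process that votes, and all votes would carry its value. Thus
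\[
  \bid_i < \echo_s \le \bid_s .
\]
In particular, $p_i \neq p_s$ and $\bid_i$ is early. If $p_i$ completes the echo round, it receives $\echo_s$, so the test in Line~\ref{l:test} succeeds and its timestamp exceeds $k$ from then on. If $p_i$ does not complete the echo round, it never bids again.

In both cases, this phase contains the last early bid of a process other than $p_s$. At most $n-1$ phases can have this property.
\end{IEEEproof}
\end{lemma}

\begin{theorem} \label{thm:main}
Algorithm~\ref{alg:consensus} solves consensus in ESS, for any number of anonymous processes and any number of crashes. If the source is stable from round $K$, then every process has decided or crashed by the end of its round $K+3n+4$. Validity and agreement already hold in MS.
\begin{IEEEproof}
Validity is the first claim of Lemma~\ref{lem:values} with $k=1$.

For termination, let $t$ be the first phase that begins in round $K$ or later, so that $3t-2 \le K+2$. If some process decides before phase $t+n$, then by Lemma~\ref{lem:decide} nobody finishes phase $t+n$ undecided. Otherwise, the stable source is a source throughout phases $t,\dots,t+n-1$. By Lemma~\ref{lem:count}, all votes of one of these phases carry the same value. By Lemma~\ref{lem:values}, so do all bids of phase $t+n$, and every process that completes that phase decides. In both cases, every process decides or crashes by the end of round $3(t+n) \le K+3n+4$.

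Agreement is part of Lemma~\ref{lem:decide}.
\end{IEEEproof}
\end{theorem}

\begin{corollary}
Algorithm~\ref{alg:consensus} solves consensus in ES.
\begin{IEEEproof}
Validity and agreement need only MS. If there is no correct process, termination is vacuous. Otherwise, any correct process is an eventually stable source, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}
\end{corollary}

The integer in a message is $0$, a round number, or a count of at most $n$ values. By Theorem~\ref{thm:main}, a message therefore consists of one value and $O(\log(K+n))$ further bits.

\section{Conclusions}

We have proved that consensus is solvable in unknown and anonymous networks with an eventually stable source, without histories, tables of counters or any form of stable leadership. The stability of the source and the finiteness of the system are needed only for Lemma~\ref{lem:count}: the source keeps its timestamp, while every attempt that fails to produce a common value puts one more process permanently behind it or out of the run.

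\begin{thebibliography}{12}

\bibitem{ADFT}
M.~K. Aguilera, C.~Delporte-Gallet, H.~Fauconnier, and S.~Toueg.
\newblock On implementing Omega with weak reliability and synchrony assumptions.
\newblock In {\em PODC}, 2003.

\bibitem{Aspnes}
J.~Aspnes.
\newblock A modular approach to shared-memory consensus, with applications to the probabilistic-write model.
\newblock In {\em PODC}, 2010.

\bibitem{BenOr}
M.~Ben-Or.
\newblock Another advantage of free choice: Completely asynchronous agreement protocols.
\newblock In {\em PODC}, 1983.

\bibitem{BT}
Z.~Bouzid and C.~Travers.
\newblock Brief announcement: Anonymity, failures, detectors and consensus.
\newblock In {\em DISC}, 2012.

\bibitem{CBM}
B.~Charron-Bost and S.~Moran.
\newblock MinMax algorithms for stabilizing consensus.
\newblock arXiv:1906.09073, 2019.

\bibitem{DFT}
C.~Delporte-Gallet, H.~Fauconnier, and A.~Tielmann.
\newblock Fault-tolerant consensus in unknown and anonymous networks.
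\newblock arXiv:0903.3461, 2009.

\bibitem{Gafni}
E.~Gafni.
\newblock Round-by-round fault detectors: Unifying synchrony and asynchrony.
\newblock In {\em PODC}, 1998.

\bibitem{JAHT}
E.~Jim\'enez, S.~Ar\'evalo, C.~Herrera, and J.~Tang.
\newblock Eventual election of multiple leaders for solving consensus in anonymous systems.
\newblock {\em The Journal of Supercomputing}, 2015.

\bibitem{KS}
I.~Keidar and A.~Shraer.
\newblock Timeliness, failure-detectors, and consensus performance.
\newblock In {\em PODC}, 2006.

\bibitem{LG}
G.~Losa and E.~Gafni.
\newblock Consensus in the unknown-participation message-adversary model.
\newblock arXiv:2301.04817, 2023.

\bibitem{NT}
G.~Neiger and S.~Toueg.
\newblock Automatically increasing the fault-tolerance of distributed algorithms.
\newblock {\em Journal of Algorithms}, 11(3), 1990.

\bibitem{Tseng}
L.~Tseng.
\newblock Recent results on fault-tolerant consensus in message-passing networks.
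\newblock arXiv:1608.07923, 2016.

\end{thebibliography}

\end{document}
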